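\documentclass{elsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\begin{frontmatter}

\title{Exact limit distribution of the infected mass in scale-free networks built from the hubs downward}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Simulations by Gallos and Argyrakis showed that the infected mass of an SIR
epidemic has a bimodal distribution on dense scale-free networks and a
decreasing one on sparse networks. Their networks are wired one node at a
time, starting from the hubs, and are not covered by the later theory of
uncorrelated networks. We solve this model for every degree exponent
$\gamma>1$. For $\gamma\le2$ the number of infected nodes is asymptotically,
in total variation, either one or an explicit binomial variable. For
$\gamma>2$ we obtain the limit distribution, and prove that it has a second
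peak exactly when $\gamma\le3$ or the solution of a scalar Riccati equation
blows up. The crossover seen at $\gamma<3$ is therefore a finite-size effect.
On $N$ nodes it takes place at infection probabilities of order
$N^{-(3-\gamma)/(2\gamma-2)}$, and we determine the largest outbreaks below,
inside and above this window.
\end{abstract}

\end{frontmatter}

Many social and technological networks have a very broad distribution of
connectivities. They are commonly modelled as scale-free, which means that the
probability for a node to have $k$ links behaves as
\begin{equation}\label{pk}
P(k)\sim c\,k^{-\gamma},\qquad k\to\infty .
\end{equation}
The average size of an epidemic says little about such a network, since two
outbreaks with the same infection probability $q$ may end very differently.
The more informative quantity is the distribution $\Phi(M)$ of the fraction
$M$ of nodes that are eventually infected.

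Gallos and Argyrakis \cite{GA} measured $\Phi$ in simulations of the SIR model.
At $\gamma=2$ they found an isolated point at $M=1/N$ and a separate Gaussian
peak. At $\gamma=2.9$ and $q=0.5$ they found a decreasing curve, and they drew
an approximate line in the $(q,\gamma)$ plane between the two behaviors.

Most analytical work concerns the configuration model, in which the ends of
links are paired uniformly. Its threshold is
$q_c=\langle k\rangle/\langle k(k-1)\rangle$ \cite{Newman,Janson}, and for
$2<\gamma<3$ a large outbreak has mass of order $q^{1/(3-\gamma)}$
\cite{CbAH}. Gaussian fluctuations were proved by Ball \cite{Ball} for bounded
degrees, while simulations indicate non-Gaussian ones for $2<\gamma<3$
\cite{NH}. In that range the finite-size threshold is of order
$N^{-(3-\gamma)/(\gamma-1)}$ \cite{DHL}, and of order $N^{-(3-\gamma)/2}$ in
related models without multiple links \cite{BDH}. Recently M\"orters and
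Sch\"atze \cite{MS} found a third class, with threshold
$N^{-(3-\gamma)/(2\gamma-2)}$, in graphs with independent links and a
preferential attachment kernel. They conjectured that it extends to growing
networks in general.

None of these results applies to the networks of \cite{GA}. There the nodes
choose partners in order of decreasing degree, and a node that is full accepts
no more links. The links are therefore dependent, and the hubs have no
preference for each other. A related construction with equal degrees is the
star process \cite{RW}. The closest solved model that we know of is the degree
constrained process, which adds uniformly random admissible links one at a
time. R\'ath, Sz\H{o}ke and Warnke \cite{RSW} described its local limit by a
branching process and characterized its critical time spectrally. We follow
the same general plan for $\gamma>2$.

In the present work we determine the limit of $\Phi$ for the networks of
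\cite{GA}, for all $\gamma>1$. We prove the shape observed at $\gamma=2$, find
the exact boundary of the bimodal region, and locate the crossover at finite
$N$. All results are analytical.

The network is defined as follows. Let $P$ be a distribution on the positive
integers with $P(1)>0$, and put $\sigma=1-P(1)$. We draw $N$ independent
degrees from $P$, conditioned to be at most $N/2$, and number the nodes so that
$d_1\ge\dots\ge d_N$. The \emph{rank} of node $v$ is $v/N$. A node is
\emph{saturated} when it has $d_v$ links, and is a \emph{leaf} if $d_v=1$. The
nodes take turns in the order $1,2,\dots,N$. During the turn of $i$, a later
node is \emph{available} if it is unsaturated and not yet linked to $i$. Node
$i$ links to uniformly chosen available nodes until it is saturated or none is
left. We call $i$ the \emph{emitter} of these links and the chosen nodes their
\emph{receivers}. We thus read the random choice in \cite{GA} as a uniform one.
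Excluding earlier nodes is no restriction, because an earlier node that remains
unsaturated is already linked to all later unsaturated nodes.

The disease starts at a uniformly chosen node. Each infected node infects each
susceptible neighbor with probability $q$ and then recovers. Equivalently
\cite{Newman}, each link is \emph{open} with probability $q$, and the number
$S=NM$ of infected nodes is the size of the open cluster of the origin. We
denote the cluster sizes by $S_1\ge S_2\ge\dots$. The origin falls in the
$i$th cluster with probability $S_i/N$. We write whp for ``with probability
tending to one as $N\to\infty$''. The letters $C,c_1,c_2,\dots$ denote positive
constants, and $o(\cdot)$ is understood in probability for random quantities.

We begin with dense networks.

\medskip\noindent\textbf{Theorem 1.} \emph{Assume \eqref{pk} with
$1<\gamma\le2$, and fix $0<q<1$. Let $g=\langle(1-q)^k\rangle$, averaged over
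the degree distribution with its cutoff. Then whp the open links form one
cluster, and all nodes outside it are isolated. Moreover,}
\begin{equation}\label{tv}
\sum_{s}\Big|\,\PP(S=s)-g\,\delta_{s,1}
-(1-g)\binom Ns(1-g)^sg^{N-s}\Big|\longrightarrow0 .
\end{equation}

\noindent\emph{Proof.} We show that nodes of moderate degree are linked only to
hubs. A similar fact for typical nodes of the configuration model with infinite
mean degree is known from \cite{EHHZ}. Here we need it for all such nodes
simultaneously.

Call the first $J=\lfloor N^{1/4}\rfloor$ nodes hubs. A degree exceeds $x$ with
probability at most $Cx^{1-\gamma}$, and with probability at least $1/(Cx)$
when $1\le x\le N/4$. By Chernoff bounds, whp $d_j\ge c_1N/j$ for all
$N^{1/16}\le j\le J$, and at least $c_1N/J$ non-hubs have degree above $J$. We
condition on the degrees. A hub receives fewer than $J$ links, so at its turn
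hub $j$ still needs $r_j\ge d_j/2$ links. If $u_j$ nodes are then available,
each is chosen with probability $\pi_j=\min(1,r_j/u_j)$.

Let $\Lambda_j=\pi_1+\dots+\pi_j$, and let $D_v(j)$ be the number of links of a
non-hub $v$ after $j\le J$ turns. Since $1-\pi(1-e^{-1})\le e^{-\pi/2}$, the
sequence $\mathbf 1\{D_v(j)<d_v\}\exp(\Lambda_j/2-D_v(j))$ is a
supermartingale. Hence
\begin{equation}\label{mart}
\PP\big(\Lambda_j\ge\ell,\ D_v(j)<\min(d_v,\ell/4)\big)\le e^{-\ell/4}.
\end{equation}
We use this twice. Let $J_1=\lfloor N^{1/8}\rfloor$. The bound $u_j\le N$ gives
$\Lambda_{J_1}\ge c_2\ln N$. By \eqref{mart}, whp at most $N^{1-c_2/5}$ nodes of
degree at most $(c_2/4)\ln N$ are unsaturated after $J_1$ turns. The nodes of
larger degree number whp at most $CN(\ln N)^{1-\gamma}$. So
$u_j\le CN(\ln N)^{1-\gamma}$ for all $j>J_1$, and summing $\pi_j$ over
$J_1<j\le J$ gives $\Lambda_J\ge c_3(\ln N)^\gamma$. Put
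$K=(c_3/4)(\ln N)^\gamma$. Since $\gamma>1$, \eqref{mart} and a union bound now
show that whp \emph{every} non-hub $v$ has at least $\min(d_v,K)$ links to
hubs.

The non-hubs of degree above $J$ are available at the start of each of the
first $J$ turns, and $\pi_j\ge c_1/(2J)$ in these turns. Two applications of
the Chernoff bound for sampling without replacement show that whp every hub
shares at least $c_4N/J^3\ge c_4N^{1/4}$ neighbors with hub $1$. Whp it is
joined to hub $1$ by two open links through one of them. All hubs therefore lie
in one cluster. Whp this cluster contains every node with $d_v>K$, because
$N(1-q)^K\to0$.

Each remaining node has exactly $d_v$ links, all to hubs. It is isolated with
probability $(1-q)^{d_v}$ and otherwise belongs to the large cluster. These
events involve disjoint sets of links and are independent. The number $I$ of
isolated nodes thus agrees whp with a sum, over all $v$, of independent
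indicators with means $(1-q)^{d_v}$. After averaging over the degrees this sum
is exactly binomial with parameters $N$ and $g$. Finally, $S=1$ with
probability $I/N=g+o(1)$, and otherwise $S=N-I$. \hfill$\Box$

\medskip
The distribution therefore consists of a single point at $M=1/N$ and a Gaussian
with mean $1-g$ and variance $g(1-g)/N$. We can compare this with \cite{GA},
where the peak at $\gamma=2$ was reported near $0.25$ for $q=0.1$ and near
$0.9$ for $q=0.8$. That paper does not say how the power law was discretized.
Taking the integer part of a continuous variable gives $P(k)=1/[k(k+1)]$, and
then
\begin{equation}
1-g\longrightarrow\frac{q\ln(1/q)}{1-q},
\end{equation}
which equals $0.256$ and $0.893$ at these two values of $q$. The choice
$P(k)=6/(\pi k)^2$ gives $0.21$ and $0.87$.

For $\gamma>2$ the hubs no longer saturate the other nodes, and we have to
follow the whole construction. We give every node an independent Poisson clock
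of rate one, and let the node whose turn it is link to each available node
whose clock rings. This produces the same network, and each link acquires a
\emph{label}, the time of its creation.

We first describe the limit. Let $k(x)$ be the degree at rank $x$, so that
$k(x)=k$ when $\sum_{j>k}P(j)\le x<\sum_{j\ge k}P(j)$. Let $\Pi_t$ be the
number of rings of a clock up to time $t$. The mean number of links still
needed at rank $x$ and time $t$, and the fraction of available nodes, are
\[
R(x,t)=\EE\,(k(x)-\Pi_t)^+,\qquad
U(x,t)=\int_x^1\PP(\Pi_t<k(x'))\,dx' .
\]
We shall prove that the turn of rank $x$ comes at the time $\tau(x)$ given by
\begin{equation}\label{sched}
\tau'(x)=\frac{R(x,\tau)}{U(x,\tau)},\qquad \tau(0)=0 .
\end{equation}
When $\langle k\rangle<\infty$ the right side is locally Lipschitz in $\tau$
with a constant integrable in $x$, so the solution is unique. Let $\xi$ be its
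inverse. On the ranks of a fixed degree $k\ge2$, the distance $z$ from $\xi$ to
the last such rank obeys $z'\le-[z+P(1)(1+t)^{1-k}]/k$, and so vanishes in
finite time. The leaves are therefore reached at a finite time
$t_1=\tau(\sigma)$, after which $\xi'=1-\xi$. We abbreviate $R(\xi(t),t)$ and
$U(\xi(t),t)$ to $R(t)$ and $U(t)$. The function $U(t)$ is decreasing. Since
$\xi'\le1-\xi$ at all times, $e^{-2t}\le U(t)\le1$.

An \emph{ideal node} has a uniform rank $x$ and a Poisson clock. It receives a
link at each of its first $\min(k(x),\Pi_{\tau(x)})$ rings, and it emits
$(k(x)-\Pi_{\tau(x)})^+$ links with label $\tau(x)$. By \eqref{sched}, the mean
numbers of received and of emitted links with label in $dt$ both equal
$U(t)\,dt$. We grow a tree from an ideal node by attaching, independently
across each link, an ideal node biased to have the other end of that link.
There are two kinds of steps away from the root.

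An \emph{up-step} with label $t$ leads to an emitter. It has rank $\xi(t)$, and
the law of its clock is weighted by $r_t/R(t)$, where
$r_t=(k(\xi(t))-\Pi_t)^+$. A \emph{down-step} with label $t$ leads to a
receiver. Its rank and clock are conditioned on $x>\xi(t)$ and $\Pi_t<k(x)$, an
event of probability $U(t)$, and a ring at $t$ is then added.

Let $a(t)$ and $b(t)$ be the probabilities that an up-step and a down-step,
respectively, are open and lead to an infinite open cluster. Put
$A(t)=\int_0^ta$, $p_j(t)=e^{-t}(t-A(t))^j/j!$ and $p_{-1}=0$. Here $p_j(t)$ is
the probability of $j$ rings up to time $t$, none of which leads to infinity.
As for any branching process, $(a,b)$ is the largest solution in $[0,1]$ of the
one-step recursion, which reads
\begin{align}
1-\frac{a(t)}q&=\frac1{R(t)}\sum_{j<k}(k-j)\,p_j(t)\,(1-b(t))^{k-j-1},
\label{eqa}\\
1-\frac{b(t)}q&=\frac1{U(t)}\int_{\xi(t)}^1\Big[
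\sum_{j<k-1}p_j(\tau)(1-b(\tau))^{k-j-1}\nonumber\\
&\hspace{7em}+p_{k-1}(t)+\int_t^{\tau}p_{k-2}\,(1-a)\,ds\Big]dx .\label{eqb}
\end{align}
In \eqref{eqa} $k=k(\xi(t))$, and under an integral over $x$ we write $k=k(x)$
and $\tau=\tau(x)$. The three terms in \eqref{eqb} correspond to a receiver
that is saturated in its own turn, at time $t$, or in between. The cluster of
the root is infinite with probability
\begin{equation}\label{rho}
\rho(q)=1-\int_0^1\Big[\sum_{j<k}p_j(\tau)(1-b(\tau))^{k-j}
+\int_0^{\tau}p_{k-1}\,(1-a)\,ds\Big]dx .
\end{equation}
The threshold involves only the functions
\[
\alpha=\frac{\EE\,(r_t-1)^+}{R},\quad
\beta=\frac{\EE\,r_t(r_t-1)}{RU},\quad
V(t)=\int_{\xi(t)}^1\PP(\Pi_t\le k(x)-2)\,dx ,
\]
and $\nu=-V'$. Note that $\alpha\le1$, $V(0)=\sigma$, $V(t_1)=0$, and $\nu>0$
on $(0,t_1)$.

\medskip\noindent\textbf{Theorem 2.} \emph{Let $P$ have finite mean, with
$P(1)>0$ and $P(1)+P(2)<1$. Fix $0<q\le1$.}

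\emph{(a) For each $s$, $\PP(S=s)$ converges to the probability that the
cluster of the root in the tree has $s$ nodes. Also $S_1/N\to\rho(q)$ and
$S_2/N\to0$ in probability, so that weakly}
\begin{equation}
\Phi(M)\longrightarrow(1-\rho)\,\delta(M)+\rho\,\delta(M-\rho).
\end{equation}

\emph{(b) There is a number $q_c$ such that $\rho(q)>0$ exactly when $q>q_c$.
If $\langle k^2\rangle=\infty$, then $q_c=0$. Otherwise $q_c>0$, and $q>q_c$ if
and only if the solution of}
\begin{equation}\label{ric}
y'=q\,(\beta+2\alpha y+\nu y^2),\qquad y(0)=0,
\end{equation}
\emph{becomes infinite strictly before $t_1$.}

\medskip\noindent\emph{Proof.} We analyze the tree first. Links with labels
above $t_1$ join two leaves, so only labels below $t_1$ matter. After an
up-step with label $t$ there are on average $\beta(t)U(t)$ down-steps with
label $t$, and up-steps with density $\alpha(t)$ on $s<t$. After a down-step
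with label $t$, a ring at $s$ is a link when the turn of the node comes after
$\max(s,t)$ and at most $k-2$ other rings precede that time. So up-steps have
density $V(\max(s,t))/U(t)$. Down-steps have density
$\xi'(s)\,\EE(r_s-1)^+/U(t)=\alpha(s)U(s)/U(t)$ on $s>t$. The union bound gives
\begin{equation}\label{lin}
a\le q(\alpha A+\beta Ub),\qquad Ub\le B,
\end{equation}
where
\[
B(t)=q\int_0^{t_1}V(\max(s,t))\,a(s)\,ds+q\int_t^{t_1}\alpha Ub\,ds .
\]
Along consecutive steps in the same direction the labels are monotone and the
densities are at most one. The mean number of such paths with $j$ further steps
is thus at most $t_1^j/j!$. Almost surely, every infinite path has infinitely
many steps of each kind. In particular, $\rho>0$ implies $A(t_1)>0$.

Next we show that an infinite cluster contains every possible kind of up-step.
Consider a property of an open up-step and the branch beyond it, which has
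probability $\pi(s)$ at label $s$. Suppose that $\int_0^{t_2}\pi>0$ for some
$t_2<t_1$. We claim:
\begin{quote}
$(\ast)$ Almost surely, if the cluster of the root is infinite, it contains an
up-step with this property.
\end{quote}
A down-step with label $t$ may be open and reach a rank between
$\xi(\max(t,t_2))$ and $\sigma$, with exactly one other ring before $t_1$, at a
time $s<t_2$. It is therefore open and followed by an up-step with the property
with probability at least
\begin{equation}\label{minor}
q\,e^{-t_1}\big[\sigma-\xi(\max(t,t_2))\big]\int_0^{t_2}\pi
\ \ge\ c_5\,[\sigma-\xi(t)]\ \ge\ c_6\,b(t).
\end{equation}
The last inequality holds because a down-step reaches a non-leaf with
probability at most $[\sigma-\xi(t)]/U(t_1)$. Consider the down-steps that
leave those nodes of the cluster whose path from the root has exactly $j$
down-steps. There are finitely many, with labels $s_i$. Reveal the whole tree
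except these steps and the branches beyond them. The cluster is infinite with
conditional probability at most $\sum_ib(s_i)$. By L\'evy's zero-one law, the
lower limit of this sum as $j\to\infty$ is at least one when the cluster is
infinite. By \eqref{minor}, the conditional probability of finding the property
then has lower limit at least $1-e^{-c_6}$. A second use of L\'evy's law proves
$(\ast)$. Taking $\pi=a$ in \eqref{minor} also shows that $b>0$ on $(0,t_1)$
whenever $\rho>0$.

To prove (b), write $y=X/Y$, where
\begin{equation}\label{XY}
X'=q(\alpha X+\beta Y),\qquad Y'=-q(\nu X+\alpha Y),
\end{equation}
with initial values $X=0$, $Y=1$. Blow-up occurs at the first zero of $Y$. We
have $\beta\,dt=\EE\,r_t(r_t-1)\,U^{-2}dx$ and
$e^{-t}k(k-1)\le\EE\,r_t(r_t-1)\le k(k-1)$. So $\beta$ is integrable at $0$
exactly when $\langle k^2\rangle<\infty$.

Suppose that $\langle k^2\rangle<\infty$, that $Y>0$ on $[0,t_1)$, and that
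$\rho>0$. By \eqref{lin},
\[
A'\le q(\alpha A+\beta B),\qquad
B'=-q(\nu A+\alpha Ub)\ge-q(\nu A+\alpha B).
\]
The first inequality is strict for small $t$. Indeed, the emitter then has
degree at least three, and with positive probability two of its other links
lead to infinity. It follows from \eqref{XY} that $W=XB-YA$ satisfies
$W'\ge0$, strictly for small $t$. But $W(0)=0$ and
$W(t_1)=-Y(t_1)A(t_1)\le0$. This contradiction shows that $\rho=0$ when there
is no blow-up before $t_1$.

For the converse, we find $q'<q$ and $0<t_0<t_*<t_1$ such that the solution of
\eqref{XY} with parameter $q'$, started at $t_0$, has the first zero of $Y$ at
$t_*$. If $\langle k^2\rangle<\infty$ and blow-up occurs before $t_1$, then $Y$
changes sign there, since $\nu X>0$. The zero therefore persists under small
changes of $q$ and of the starting time. If $\langle k^2\rangle=\infty$, take
any $q'\in(0,q)$. For small $t_0$, either $y$ blows up by time $t_1/2$ or
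$y(t_1/2)>1/[q'V(t_1/2)]$. In the latter case $(1/y)'\le-q'\nu$ forces blow-up
before $t_1$.

Now let $f=(X',Y/U)$ on $[t_0,t_*]$ and $f=0$ elsewhere. Integration by parts
gives, for $t_0\le t\le t_*$,
\[
q'\int_{t_0}^{t_*}V(\max(s,t))X'(s)\,ds+q'\int_t^{t_*}\alpha Y\,ds
=Y(t)+q'V(t_*)X(t_*)\ge Y(t).
\]
Together with the first equation in \eqref{XY}, this says that the
linearization of \eqref{eqa}--\eqref{eqb} maps $f$ to at least $(q/q')f$. The
function $f$ is bounded, and a step with label above $t_0$ reaches a node of
degree at most $k(\xi(t_0))$. The full recursion therefore maps $\epsilon f$ to
at least $(1-C\epsilon)(q/q')\epsilon f\ge\epsilon f$ for small $\epsilon$. As
the recursion is monotone, $(a,b)\ge\epsilon f$, and $\rho>0$. Finally, when
$\beta$ is integrable, the set of $q$ with blow-up before $t_1$ is open, is
increasing by comparison, and excludes small $q$. This proves (b).

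We turn to the finite network. Since the mean degree is finite, the cutoff
affects no degree whp, and any $\eta N$ nodes have total degree at most
$\omega(\eta)N$, where $\omega(\eta)\to0$ as $\eta\to0$. Iterating this gives
the following.
\begin{quote}
$(\ast\ast)$ For all $\epsilon$ and $\ell$ there is an $\eta>0$ such that whp,
in any graph with degrees at most $d_v$, fewer than $\epsilon N$ nodes lie
within distance $\ell$ of any set of $\eta N$ nodes.
\end{quote}

We first justify \eqref{sched}. Fix $x_1<1$ and $L>\tau(x_1)$. Let $\tau_N(x)$
be the minimum of $L$ and the time at which the turn of node $\lceil xN\rceil$
begins. Whp, in each interval of a fixed length $\delta$ before time $L$, at
least $c_7\delta N$ nodes of rank above $x_1$ ring for the first time. Each of
them receives a link if the turns have not passed $x_1$. The turns of $\eta N$
nodes create at most $\omega(\eta)N$ links. So $\tau_N$ is tight in the uniform
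norm on $[0,x_1]$, its limits are continuous, and each turn lasts $o(1)$.

A ring is lost through the ban on duplicate links only if the same clock rings
twice in one turn. This concerns $o(N)$ nodes, of total degree $o(N)$. By the
law of large numbers and monotonicity,
$N^{-1}\sum_{v\le xN}\min(d_v,\Pi_t^{(v)})$ converges to
$\int_0^x\EE\min(k(x'),\Pi_t)\,dx'$ uniformly in $x\le1$ and $t\le L$. Count
the links made in the first $xN$ turns, once by emitters and once by receivers.
For any limit $\tilde\tau$ of $\tau_N$, as long as $\tilde\tau(x)<L$, this
gives
\begin{align*}
\int_0^xR(x',\tilde\tau(x'))\,dx'
&=\int_0^1\EE\min\big(k(x'),\Pi_{\tilde\tau(\min(x,x'))}\big)\,dx'\\
&=\int_0^xU(x',\tilde\tau(x'))\,d\tilde\tau(x').
\end{align*}
Hence $\tilde\tau$ solves \eqref{sched}, and $\tau_N\to\tau$. It follows that
the empirical distribution of the nodes, with their ranks, clocks and labelled
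links, converges to the law of the ideal node.

We next show that emitters and receivers with nearly equal labels are paired
almost uniformly. Cut $[0,L)$ into blocks $I_j=[jh,(j+1)h)$. Call a ring of
node $v$ in $I_j$ \emph{free} if it is the only ring of $v$ in
$I_{j-1}\cup I_j\cup I_{j+1}$, fewer than $d_v$ rings of $v$ precede it, and
$v/N>\xi((j+2)h)$. Let $\mathcal E$ be the event that every turn begun before
$L$ lasts less than $h$, and that at the end of each block $I_j$ the turns have
not passed rank $\xi((j+2)h)$. We have shown that $\mathcal E$ holds whp. On
$\mathcal E$ every free ring creates a link.

The set of free rings depends only on the number of rings of each node in each
block. Permuting the times of the free rings of one block among their nodes
therefore preserves the law of the clocks. On $\mathcal E$ a free ring never
shares a turn with another ring of its node, and it precedes the turn of that
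node. By induction over the rings, the permutation changes neither the instants
at which links are created, nor the turns, nor any other link. In particular it
preserves $\mathcal E$. Thus, on $\mathcal E$ and given everything else,
\emph{the emitters and receivers of the free links are matched uniformly and
independently in each block}.

A link created before $L$ is not free only if its receiver has two rings within
$2h$ of each other, or rings within $O(h)$ of its turn. There are $O(h)N$ such
links, with a constant depending on $L$. The links created after $L$ number at
most $\omega(2-2\xi(L))N$. Discard the latter. Insert the former one at a time
into the matchings by a random transposition, which alters at most two links
each time. The result is a graph in which \emph{all} ends of links in each
block are matched uniformly. By $(\ast\ast)$, the $\ell$-neighborhood of a
random node is unchanged with probability tending to one as $N\to\infty$, then
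$h\to0$, then $L\to\infty$.

In the new graph, a step across a link of $I_j$ samples an opposite end in
$I_j$ without replacement. The node reached thus has, in the limit, the law of
an up-step or a down-step averaged over labels in $I_j$. These laws are
continuous in the label, except at the countably many jumps of $k(\xi(t))$, so
the averaging disappears as $h\to0$. Hence the neighborhoods of two independent
random nodes, with their ranks and clocks, converge to two independent copies
of the tree. By Chebyshev's inequality, the frequencies of neighborhoods
converge in probability. This gives the limit of $\PP(S=s)$, and also
$S_1+S_2\le(\rho+o(1))N$.

It remains to find a cluster with $(\rho-o(1))N$ nodes when $q>q_c$. We use a
sprinkling argument in the style of \cite{BR}. Attach to each ring an
independent uniform variable on $(0,1)$, and open its link if the variable is
below $q$. Fix $q'\in(q_c,q)$, and call a link \emph{red} if its variable is
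below $q'$. By $(\ast)$, an infinite open cluster in the tree contains an
infinite red cluster. The finite path leading to it remains open when $q$ is
slightly decreased. Hence $\rho(q')\to\rho(q)$ as $q'\uparrow q$.

Fix $h<t_1/2$, and call a free link in $I_0$ \emph{special} if its variable
lies in $[q',q)$. With positive probability, a red up-step with label in
$(0,h)$ reaches an emitter of a special link. Likewise, one with label in
$(2h,t_1)$ may reach a receiver of a special link. By $(\ast)$ applied at $q'$,
an infinite red cluster contains both.

Call a red cluster \emph{large} if it has at least $s$ nodes. Given $\epsilon$,
we can therefore choose $\ell$ so that the following holds whp for every
sufficiently large $s$. The large clusters cover at least
$(\rho(q')-\epsilon)N$ nodes, and all but $\epsilon N$ of these nodes are within
red distance $\ell$ of both a special emitter and a special receiver. By
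$(\ast\ast)$, any union of large clusters with at least $2\epsilon N$ nodes
contains $\eta N$ special emitters and $\eta N$ special receivers, with $\eta$
independent of $s$.

Condition on everything except the uniform matching of the special links, of
which there are at most $N$. The large clusters can be split into two groups in
at most $2^{N/s}$ ways. If both groups have at least $2\epsilon N$ nodes, no
special link joins them with probability at most $e^{-\eta^2N}$. For
$s>\eta^{-2}$, whp every such split is crossed by an open link. One open
cluster then contains all but $6\epsilon N$ of the nodes in large clusters.
Letting $\epsilon\to0$ and $q'\uparrow q$ proves (a). \hfill$\Box$

\medskip
Equation \eqref{ric} gives the exact boundary of the bimodal region. It is not
the threshold of the configuration model with the same degrees. To see this,
take $P(k)=k^{-\gamma}/\zeta(\gamma)$. Then
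\begin{equation}\label{sqrt}
q_c\sim\frac1{\sqrt{\sigma\langle k^2\rangle}}
\sim\zeta(3)\sqrt{\frac{\gamma-3}{\zeta(3)-1}},\qquad\gamma\downarrow3,
\end{equation}
whereas $\langle k\rangle/\langle k(k-1)\rangle$ vanishes linearly in
$\gamma-3$.

Indeed, using $y'\ge q\beta$ before a time $s$ and $y'\ge q\nu y^2$ after it
shows that $q^2V(s)\int_0^s\beta>1$ is sufficient for blow-up. The function
$z=y\exp(-2q\int_0^t\alpha)$ obeys $z'\le q\beta+qe^{2qt_1}\nu z^2$, so
$q^2e^{2qt_1}\sigma\int_0^{t_1}\beta\ge1$ is necessary. As $\gamma\downarrow3$,
$k(x)$ converges in $L^1$, so the solution of \eqref{sched} converges. Thus
$t_1$ and $1/\xi(s)$ stay bounded. The bounds on $U$ and $\beta$ above give,
for fixed $s$,
\[
e^{-s}\langle k^2\rangle-O(1)\le\int_0^s\beta\le\int_0^{t_1}\beta
\le e^{4s}\langle k^2\rangle+O(1).
\]
Also $V(s)\ge(\sigma-s)e^{-s}$. Letting $s\to0$ proves \eqref{sqrt}.

By Theorems 1 and 2, a second peak is present for every $\gamma\le3$ and every
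$q>0$ once $N$ is large enough. Its absence at $\gamma=2.9$ must be an effect
of finite size. To locate the crossover we let $q$ depend on $N$, and put
\[
k_N=N^{1/(\gamma-1)},\qquad
\lambda_N=\frac{q\,k_N}{\sqrt N}=q\,N^{(3-\gamma)/(2\gamma-2)} .
\]
For $2<\gamma<3$ the sequence $(d_i/k_N)$ converges in distribution in $\ell^2$
to the points $\theta_1>\theta_2>\dots$ of a Poisson process with intensity
$cx^{-\gamma}dx$. This is the usual limit of the largest order statistics,
combined with the bound $C\epsilon^{3-\gamma}k_N^2$ on the expected sum of
squares of the degrees below $\epsilon k_N$. Let $\mathcal G_\lambda$ be the
graph on the positive integers in which $i$ and $j$ are joined independently
with probability $1-\exp(-\sigma\lambda^2\theta_i\theta_j)$. The \emph{weight}
of a component is the sum of its $\theta_i$. These weights form Aldous'
multiplicative coalescent and are almost surely square summable \cite{Aldous}.

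\medskip\noindent\textbf{Theorem 3.} \emph{Assume \eqref{pk} with
$2<\gamma<3$, and let $q\to0$.}

\emph{(a) If $\lambda_N\to\lambda\in[0,\infty)$ and $qk_N\to\infty$, then
$(S_1,S_2,\dots)/(qk_N)$ converges, in finite-dimensional distributions, to the
ordered component weights of $\mathcal G_\lambda$.}

\emph{(b) If $\lambda_N\to\infty$, then $S_2=o(S_1)$ and}
\begin{equation}\label{kappa}
\frac{S_1}{Nq^{(\gamma-1)/(3-\gamma)}}\longrightarrow
\kappa=\left[\frac{c\,\Gamma(3-\gamma)\,\sigma^{\gamma-2}}{\gamma-2}
\right]^{1/(3-\gamma)}
\end{equation}
\emph{in probability.}

\medskip
The exponents are those of M\"orters and Sch\"atze \cite{MS}. For their model
they proved that $S_1$ has a limit of the type in (a), and that a constant as
in (b) exists. Theorem 3 shows that their class includes a network with
prescribed degrees and no growth, and it gives the constant in closed form. The
reduction to hubs joined through common neighbors, and the use of path
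counting, follow \cite{BDH,MS}.

\medskip\noindent\emph{Proof.} We condition on the degrees and use two
couplings to remove the dependence between links.

The first is an upper bound. For $0<\delta<1$ there is a constant $C_\delta$
such that whp the open links, apart from isolated pairs of leaves, are
contained in a graph with independent links of probabilities $1-e^{-K_{ij}}$,
where
\begin{equation}\label{dom}
K_{ij}=q\,(w_i+w_j)/N,\qquad w_i=(1+\delta)d_i+C_\delta .
\end{equation}
To see this, consider a link emitted when $u$ nodes are available. Run on every
node a new Poisson process of rate $-\ln(1-q)/u$ for unit time. If an available
node gets a point, which has probability $q$, send an open link to the first
such node. Otherwise send a closed link to a uniform available node. Wherever
$u$ has a deterministic lower bound, these processes are thinnings of
independent ones with deterministic rates. For small $\eta$ we have
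$u\ge(1-\delta/3)N$ during the first $\eta N$ turns. In the remaining turns of
non-leaves the degrees are bounded. Whp these turns end before time $t_1+1$, so
at least $c_8N$ leaves have not rung and are available. This gives \eqref{dom}.

The second coupling concerns a set $H=\{1,\dots,J\}$ of hubs with total degree
$n=o(N)$. Give hub $i$ a list of $d_i$ stubs, each open with probability $q$.
We claim two things.
\begin{quote}
(i) In expectation, all but $o(qn)$ of the open stubs become links to distinct
nodes outside $H$.

(ii) Join two hubs once for each open two-link path between them through a node
outside $H$. Up to an expected number $o(q^2n^2/N)$ of changes, the numbers of
these edges are independent Poisson variables with means $\sigma q^2d_id_j/N$.
\end{quote}
Let each stub make a first uniform draw from all $N$ nodes. If the stub is
needed, it redraws until it finds an available node. At most $2n$ nodes are
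unavailable, so the expected total number of draws is $O(n)$. Suppose that one
stub, or two stubs of different hubs, first draw a node $v\notin H$. The
probability that another draw hits $v$ or one of these hubs is $O(n/N)$. If
none does, the links are made, provided that $d_v\ge2$ in the case of two
stubs. This proves (i). The expected number of open two-link paths that use a
redraw is $O(q^2n^3/N^2)$. So in (ii) we may count instead the coincidences of
first draws of open stubs at the $(\sigma+o(1))N$ non-leaves outside $H$.

Replace the indicator that a stub is open by a Poisson variable of mean $q$.
This changes $O(q^3n^2/N)$ coincidences on average. Each node now gets
independent Poisson numbers of open draws from the hubs, with means $qd_i/N$
and total mean $z=qn/N$. Nodes with three or more draws contribute $O(Nz^3)$
coincidences. The number of nodes with exactly two is binomial, and can be
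coupled to a Poisson variable of mean $\sigma Nz^2/2$ with mean error
$o(Nz^2)$. Each such node selects two hubs independently in proportion to their
degrees. This proves (ii).

For (a) we may assume that $(d_i/k_N)\to(\theta_i)$ in $\ell^2$. Put
$\epsilon_J=(\sum_{v>J}d_v^2)^{1/2}/k_N$, which tends to zero as $N\to\infty$
and then $J\to\infty$. Let $K_J$ be the matrix \eqref{dom} restricted to nodes
above $J$. Its Hilbert--Schmidt norm is at most $C\lambda_N\epsilon_J$, and
$\|K_J\mathbf 1\|\le Cqk_N\epsilon_J$. Choose $J_0$ so large that
$\|K_{J_0}\|\le1/2$. In a cluster of size $s$, at least $(s-1)(s-2)$ ordered
pairs are joined by a path of two or more links. Among the nodes above $J_0$,
the expected number of such paths in the dominating graph is at most
\[
\sum_{j\ge2}\langle\mathbf 1,K_{J_0}^j\mathbf 1\rangle
\le2\|K_{J_0}\mathbf 1\|^2\le C(qk_N\epsilon_{J_0})^2 .
\]
So clusters that avoid the first $J_0$ nodes are negligible as $J_0\to\infty$.

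Fix $J_0$ and take $J>J_0$. Call a link \emph{irregular} if both or neither of
its ends lie in $H=\{1,\dots,J\}$. The irregular part of the matrix $K$ has
norm at most $C\epsilon_J+o(1)$. Each of the first $J_0$ rows of $K$ has norm
$O(\lambda_N)$, and its irregular part has norm $o(\lambda_N)$. Consider open
paths that start at one of the first $J_0$ nodes, have all interior nodes above
$J_0$, and use an irregular link. Summing over the length and over the position
of that link gives a convergent series $\sum_jj2^{-j}$. The expected number of
such paths ending above $J_0$ is at most
$(C\epsilon_J+o(1))\lambda_N\sqrt N=(C\epsilon_J+o(1))qk_N$. The expected
number ending at one of the first $J_0$ nodes is at most $C\epsilon_J+o(1)$.

Thus, with probability tending to one as $J\to\infty$, deleting the irregular
links preserves the connections among the first $J_0$ nodes and changes their
cluster sizes by a negligible multiple of $qk_N$. After the deletion, (ii)
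shows that the connections among the hubs converge to those of
$\mathcal G_\lambda$ restricted to $H$. By (i) and $qk_N\to\infty$, hub $i$
contributes $(\theta_i+o(1))qk_N$ nodes to its cluster. Letting $J\to\infty$
and then $J_0\to\infty$ proves (a).

For (b) put
\[
k_*=q^{-2/(3-\gamma)},\qquad m=Nk_*^{1-\gamma},\qquad
s_*=qk_*m=\sqrt{Nm}=Nq^{(\gamma-1)/(3-\gamma)} .
\]
The condition $\lambda_N\to\infty$ is equivalent to $m\to\infty$. The constant
$\kappa$ is the positive fixed point of
\begin{equation}\label{F}
F(z)=\int_0^\infty x\,(1-e^{-\sigma zx})\,cx^{-\gamma}dx
=\kappa^{3-\gamma}z^{\gamma-2}.
\end{equation}

For the lower bound, let $H$ consist of the nodes with
$x_i=d_i/k_*\ge\epsilon$. The measure $m^{-1}\sum_{i\in H}\delta_{x_i}$
converges, with its first moment, to $\mu(dx)=cx^{-\gamma}dx$ on
$[\epsilon,\infty)$. So $n=O(k_*m)=o(N)$. By (ii), up to $o(m)$ changes, the
hubs are joined independently with probabilities $1-\exp(-\sigma x_ix_j/m)$.

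We use the following results of Bollob\'as, Janson and Riordan for such a graph
\cite[Theorems 3.1, 3.6, 3.9 and 9.10]{BJR}. The types in its largest
component, counted with weight $1/m$, converge to
$(1-e^{-\sigma\kappa_\epsilon x})\mu(dx)$, where $\kappa_\epsilon$ is the
largest solution of $z=\int x(1-e^{-\sigma zx})\mu(dx)$. The second component
has $o(m)$ vertices. Deleting any $o(m)$ edges reduces the size of the largest
component by $o(m)$. Since the $x_i$ are uniformly integrable, one open cluster
therefore contains hubs of total degree at least
$(\kappa_\epsilon-o(1))k_*m$. The numbers of open stubs deviate from $qd_i$ by
an expected total of at most $\sum_H\sqrt{qd_i}$, which is $o(s_*)$ because
$qk_*\to\infty$. By (i), $S_1\ge(\kappa_\epsilon-o(1))s_*$. Here
$\kappa_\epsilon>0$ since $\int x^2\mu(dx)=\infty$, and
$\kappa_\epsilon\uparrow\kappa$ as $\epsilon\downarrow0$.

For the upper bound, mark each node independently with probability
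$\vartheta=N^{-1/2}$. Fix $\kappa'>\kappa$, and take $\delta$ in \eqref{dom} so
small that $(1+\delta)^{2\gamma-3}F(\kappa')<\kappa'$. Define
\[
\psi=\frac{\kappa's_*}N,\qquad
\phi=(1+\delta)\sigma q\psi=\frac{(1+\delta)\sigma\kappa'}{k_*},\qquad
f_v=\min\big(1,\ \vartheta+1-e^{-\phi w_v-\psi}\big).
\]
Let $g_v=\vartheta$ for leaves and $g_v=f_v$ for the other nodes. Both
$\vartheta$ and $\phi$ are $o(\psi)$. Therefore, whp,
\begin{align*}
\frac qN\sum_vg_v&\le(\sigma+o(1))\,q\psi\le\phi,\\
\frac qN\sum_vw_vg_v&\le o(\psi)+\frac qN\sum_vw_v(1-e^{-\phi w_v})\\
&=\big[(1+\delta)^{2\gamma-3}F(\kappa')+o(1)\big]\frac{s_*}N\le\psi .
\end{align*}
The mean of the last sum follows from \eqref{pk} and \eqref{F}. It is
concentrated because the degrees below $k_*/\epsilon$ give a relative variance
$O(1/m)$, and the others give a relative mean $O(\epsilon^{\gamma-2})$. The two
inequalities imply $\sum_jK_{vj}g_j\le\phi w_v+\psi$.

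We claim that in the graph \eqref{dom}, and in each of its induced subgraphs,
$v$ is joined to a marked node by a path with no interior leaf with probability
at most $f_v$. If $v$ is unmarked, such a path starts with a link to a node $j$
which is either a marked leaf, or a non-leaf with such a path avoiding $v$. By
induction on the number of nodes, this has probability at most
$(1-e^{-K_{vj}})g_j$. These events are increasing. By Harris' inequality and
convexity, none of them occurs with probability at least
\[
\prod_j\big[1-(1-e^{-K_{vj}})g_j\big]\ge\exp\Big(-\sum_jK_{vj}g_j\Big)
\ge e^{-\phi w_v-\psi}.
\]
This proves the claim.

Paths in the real network have no interior leaves. For fixed $\eta>0$, a
cluster with at least $\eta s_*$ nodes contains a mark with probability
$1-o(1)$, since $\vartheta s_*=\sqrt m$. On the event that the coupling
\eqref{dom} succeeds, the expected number of nodes in such clusters is thus at
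most $(1+o(1))\sum_vf_v\le(\kappa'+o(1))s_*$. This holds for every
$\kappa'>\kappa$, while whp $S_1\ge(\kappa-o(1))s_*$. For $\eta<\kappa$ these
clusters therefore contain $(\kappa+o(1))s_*$ nodes in all. This gives
\eqref{kappa}, and $S_2<\eta s_*$ whp. \hfill$\Box$

\medskip
Part (b) allows $q$ to decrease arbitrarily slowly. Combined with Theorem 2, it
gives the position of the second peak for a weak disease,
\begin{equation}
\rho(q)\sim\kappa\,q^{(\gamma-1)/(3-\gamma)},\qquad q\to0,
\end{equation}
in place of the power $q^{1/(3-\gamma)}$ of the configuration model. The reason
for the difference is that two hubs are rarely neighbors, so the disease needs
two transmissions to pass from one to the other.

Theorem 3 also describes how the second peak forms. For small $\lambda_N$ the
largest outbreaks consist of one hub and its neighbors, and they reproduce the
tail of $P(k)$. For $\lambda_N$ of order one there are several of them, with
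random sizes of order $\sqrt N$. A single sharp peak separates from the rest
only when $\lambda_N\to\infty$. At $\gamma=2.9$ the crossover scale is
$q=N^{-1/38}$, which exceeds $1/2$ for all $N<2^{38}$. This is only an order of
magnitude, but it is consistent with the decreasing curve found at $q=0.5$ in
\cite{GA}.

In summary, we have obtained the limit distribution of the infected mass on
scale-free networks wired from the hubs downward. For $\gamma\le2$ it is a
single point plus a binomial peak. For $\gamma>2$ the position and weight of
the second peak are given by \eqref{rho}. We have not determined the
fluctuations around that peak for $\gamma>2$. In the infinite system the peak
disappears only for $\gamma>3$, on the line defined by \eqref{ric}. For
$2<\gamma<3$ the crossover drifts to $q=0$ as $N^{-(3-\gamma)/(2\gamma-2)}$.
Both the threshold and the exponents differ from those of the configuration
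model with the same $P(k)$.

\end{document}
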